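\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\Close}{\mathit{Close}}
\newcommand{\Refine}{\mathit{Refine}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\hspace*{5mm}}

\begin{document}

\title{Near-Optimal Map Construction in Anonymous Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \emph{map} of an anonymous port-labelled graph is its quotient by equality of views. It is all that an agent can find out by walking in the graph without marking anything. We give a deterministic algorithm that constructs the map in $O(d n^3 \lg n \lg d)$ moves, where $n$ and $d$ are known upper bounds on the number of nodes and on the degree. The bound of Chalopin, Das and Kosowski was $O(d^2 n^6 \lg n)$. Since $\Omega(d^2n^2)$ moves are necessary, the complexity of the problem on general graphs is $n^4$, up to a factor of $O(\lg^2 n)$. The analysis rests on a Poincar\'e inequality for pairs of states of a reversible automaton. The inequality also implies that a random word of length $O(kn^2 \lg n)$ distinguishes all inequivalent states of a permutation automaton with $n$ states and $k$ letters, which is tight up to the logarithm.
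\end{abstract}

\section{Introduction}

Drawing a map of an unknown graph is one of the basic tasks of a mobile agent. The graph $G$ is simple, connected and undirected. Its nodes have no names, but the edges at a node of degree $p$ have \emph{port numbers} $1, \ldots, p$. The agent sees the degree of its current node and the port by which it entered. It cannot leave marks. It knows an upper bound $n$ on the number of nodes and an upper bound $d$ on the degree, which may simply be $n-1$. Complexity is measured by the number of \emph{moves}, that is, edge traversals.

The agent cannot tell apart two nodes that have the same view~\cite{Ang80,YaK96}. The most that it can construct is the quotient of $G$ by equality of views, which we call the \emph{map}. Views of depth $O(n)$ determine the map~\cite{Nor95}, but walking through them takes exponentially many moves. Chalopin, Das and Kosowski obtained the polynomial bound $O(d^2 n^6 \lg n)$ in 2010, using universal exploration sequences~\cite{CDK10}. For general graphs this is $O(n^8 \lg n)$.

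Mere exploration is known to be much cheaper. The Metropolis walk hits any given node in $O(n^2)$ expected steps~\cite{NOSY10,Kos13}. The counting argument of~\cite{AKLLR79} turns it into a deterministic procedure that visits all nodes in $O(dn^3 \lg n)$ moves. To our knowledge, it has been open whether mapping can be done at nearly the same cost. We show that it can: $O(dn^3 \lg n \lg d)$ moves suffice. For general graphs this is $O(n^4 \lg^2 n)$, and $\Omega(n^4)$ moves are necessary.

The difficulty lies in checking a candidate map against $G$. A walk that is made in both at once is a walk on pairs of nodes. There may be $n^2$ pairs, and generic estimates for graphs of that size only promise a visible difference after about $n^4$ steps, even for bounded degree. We prove that $O(n^2 \lg d \lg n)$ steps suffice with high probability. The proof uses the transitivity of equivalence, because of which only $O(n)$ pairs can be independent of each other.

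The closest earlier result on views is by Hendrickx, who showed that depth $O(D + D\lg(n/D))$ suffices for comparing them in a graph of diameter $D$~\cite{Hen14}. This is tight~\cite{DKP15}. It says that a short separating walk exists, but the agent still has to find one among exponentially many candidates. For the different task of rendezvous, almost optimal bounds with the exponent 4 were recently given by Pattanayak~\cite{Pat26}.

Section~\ref{S:algo} presents the algorithm. It is an automaton learner in the manner of Angluin~\cite{Ang87} and Kearns and Vazirani~\cite{KeV94}, with the binary search of Rivest and Schapire~\cite{RiS93}. A Metropolis walk takes the place of the teacher.

Section~\ref{S:part} proves the inequality that controls walks on pairs. The tool is the classical principal partition of a weighted graph~\cite{Fuj09}, applied to a graph whose edges are the pairs.

The walk is analysed in Section~\ref{S:walk}. The inequality needs a bound on the cost of separating words, which we get by repeatedly following the smaller half of a class that has been split. The randomness is then removed by counting. As with universal exploration sequences, this yields a fixed sequence that depends only on $n$ and $d$. We only know how to find it by exhaustive search, which costs no moves. All other computation takes polynomial time.

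The lower bound is in Section~\ref{S:lower}. Section~\ref{S:perm} applies the inequality to permutation automata.

\section{Mapping Algorithm}\label{S:algo}

A \emph{reversible automaton} has a finite set $Q$ of states, an output for each state, and a finite alphabet. Each letter $a$ acts as a partial injection $x \mapsto xa$ on $Q$ and has a \emph{cost} $c(a) > 0$. The cost of a word is the sum of the costs of its letters. A word \emph{separates} $x$ and $y$, if it is defined at exactly one of them, or leads them to states with different outputs. Let $\dist(x,y)$ be the least cost of a separating word. If there is none, then $\dist(x,y) = \infty$ and the states are \emph{equivalent}. States of two automata are compared in the disjoint union.

We assume that $2 \le d < n$ and that $G$ has at least two nodes. A move that leaves a node of degree $p$ by port $i$ and enters a node of degree $q$ by port $j$ is described by the letter $a = (p,i,j,q)$. Its cost is $p+q$, and its \emph{reverse} is $\bar a = (q,j,i,p)$. A \emph{network} is an automaton over these letters that has at most $n$ states and satisfies the following.
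\begin{description}
\item[(N1)] The output of each state is a number $p \in \{1,\ldots,d\}$, called its degree. For each $i \in \{1,\ldots,p\}$, exactly one letter $(p,i,j,q)$ is defined at the state, and it leads to a state of degree $q$. No other letters are defined there.
\item[(N2)] If $xa = y$, then $y \bar a = x$.
\item[(N3)] Each state can be reached from each state by a word of cost at most $6n$.
\end{description}
Networks are reversible by (N2). The graph $G$ is a network. Indeed, each node is adjacent to at most three nodes of a shortest path, so the degrees along the path sum to at most $3n$, which gives (N3). Two nodes have the same view if and only if they are equivalent. The \emph{map} is the automaton of the equivalence classes of $G$, together with the class of the starting node $x_0$.

A \emph{command} is a pair $(\rho,\sigma) \in [0,1)^2$. It is applied at a state of degree $p$ as follows. Let $i = \lfloor 2p\rho \rfloor + 1$. If $i > p$, nothing happens. Otherwise port $i$ is \emph{probed}, which reveals its letter $(p,i,j,q)$. The walk follows this letter if $\sigma < p/(p+q)$, and otherwise stays where it is. The agent can execute a command in at most two moves. Only finitely many commands behave differently from each other. A uniformly random command probes a given port with probability $1/(2p)$, and follows its letter with probability $1/(2(p+q))$.

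Suppose that the same commands are applied in two networks, starting from states of the same degree. A \emph{disagreement} occurs when a probe reveals different letters in the two networks. Until then, the walks follow the same letters and their current states have the same degree.

The algorithm is shown in Figure~\ref{F:algo}. It is given a sequence of $T$ commands. It maintains a set $Z$ of words, called \emph{tests}. The \emph{signature} $\sig(x)$ of a node $x$ consists of its degree and the set of those tests that are defined at $x$. The agent evaluates a test $z$ in at most $2|z|$ moves, by following it as far as possible and walking back. The algorithm also maintains a set $R$ of \emph{representatives}. They are nodes of $G$ with distinct signatures, and they form a tree that is rooted at $x_0$ and known to the agent. In the rest of this section, $xa$ always refers to $G$.

\begin{figure}[t]
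\begin{tabular}{rl}
1 & $Z := \emptyset$;\ \ $R := \{x_0\}$\\
2 & \textbf{loop}\\
3 & \ind $H := \Close$\\
4 & \ind \textbf{if} $H$ has $r \xrightarrow{a} r'$ but not $r' \xrightarrow{\bar a} r$ \textbf{then} $\Refine(ra, r', \bar a)$\\
5 & \ind \textbf{else}\\
6 & \ind\ind starting at $x_0$ in both $G$ and $H$, apply the next unused commands\\
  & \ind\ind\ind until a disagreement occurs or the commands run out\\
7 & \ind\ind \textbf{if} no disagreement occurred \textbf{then return} $H$\\
8 & \ind\ind let $a_1 \cdots a_t$ be the word that was followed,\\
  & \ind\ind\ind $x_0, \ldots, x_t$ its path in $G$, and $r_0, \ldots, r_t$ its path in $H$\\
9 & \ind\ind let $a_{t+1}$ be the letter that the last probe revealed in $G$\\
10 & \ind\ind \textbf{if} $\sig(x_t) = \sig(r_t)$ \textbf{then} $i := t$\\
11 & \ind\ind \textbf{else} find by binary search an $i < t$ such that\\
  & \ind\ind\ind $\sig(x_i) = \sig(r_i)$ and $\sig(x_{i+1}) \ne \sig(r_{i+1})$\\
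12 & \ind\ind $\Refine(x_i, r_i, a_{i+1})$;\ \ walk back to $x_0$
\end{tabular}
\caption{The mapping algorithm}\label{F:algo}
\end{figure}

The algorithm uses two procedures.
\begin{description}
\item[$\Close$] brings the stored signatures of the representatives and their neighbours up to date. As long as some neighbour has a signature that no representative has, it adds that neighbour to $R$ and computes the signatures of its neighbours. It then returns the \emph{hypothesis} $H$, whose states are the representatives, with their degrees as outputs. There is a transition $r \xrightarrow{a} r'$ in $H$ if and only if $a$ is defined at $r$ and $\sig(ra) = \sig(r')$.

\item[$\Refine(x,r,a)$] requires that $\sig(x) = \sig(r)$, that $a$ is defined at $x$, and that either $a$ is undefined at $r$ or $\sig(xa) \ne \sig(ra)$. In the first case it adds the test $a$. In the second case $xa$ and $ra$ have the same degree, so some $z \in Z$ is defined at exactly one of them, and it adds the test $az$.
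\end{description}

We first check that the algorithm makes progress.

\begin{lemma}\label{L:refine}
Every call of $\Refine$ meets its requirement. There are fewer than $n$ calls, and every test has fewer than $n$ letters.
\end{lemma}
\begin{proof}
On line~4 we have $\sig(ra) = \sig(r')$, and $\bar a$ leads from $ra$ to $r$. If $\bar a$ were defined at $r'$ with $\sig(r' \bar a) = \sig(r)$, then $H$ would have the missing transition.

Consider line~12. If $i = t$, then the disagreement shows that $a_{t+1}$ is undefined at $r_t$. Otherwise the signatures differ at index $t$ and agree at index $0$, because $r_0 = x_0$. So the binary search succeeds, and $\sig(x_i a_{i+1}) \ne \sig(r_{i+1}) = \sig(r_i a_{i+1})$.

The new test is defined at exactly one of $x$ and $r$. Thus each call increases the number of distinct signatures in $G$, which is at most $n$. Each call increases the maximum length of a test by at most one.
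\end{proof}

We say that $H$ is \emph{right}, if its state $x_0$ is equivalent to the node $x_0$ of $G$. Otherwise it is \emph{wrong}. Only a wrong hypothesis can cause a disagreement. The hypothesis may have loops and parallel edges, so (N3) needs a proof.

\begin{lemma}\label{L:hyp}
On line~6, $H$ is a network. If it is right, then it is isomorphic to the map.
\end{lemma}
\begin{proof}
Condition (N1) is inherited from $G$, and line~4 has checked (N2). The edges of the tree of representatives are transitions of $H$, so $H$ is connected. Take a shortest path in $H$. If a node $v$ is adjacent in $G$ to two representatives on the path, then both have a transition to the representative with the signature $\sig(v)$. By (N2), they are at most two steps apart on the path. So $v$ is adjacent to at most three representatives on the path. As $G$ is simple, their degrees sum to at most $3n$, and (N3) follows.

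Assume that $H$ is right. Then each word leads from $x_0$ to equivalent states in $G$ and $H$, or is undefined in both. So the quotient of $H$ by equivalence is the map. On the other hand, the representatives are pairwise inequivalent in $G$, so $H$ has no more states than the map. Hence $H$ is its own quotient.
\end{proof}

It remains to show that a wrong hypothesis does not survive for long on line~6.

\section{Principal Partitions}\label{S:part}

Let $Q$ be a set of $N \ge 2$ states. A \emph{pair} is a two-element subset of $Q$. A \emph{weighting} $w$ gives each pair a nonnegative real weight, and $|w|$ is the total weight. We write $y_+$ for $\max(y,0)$.

Let $\theta$ be an equivalence relation on $Q$. We write $s \in \theta$ if the pair $s$ lies within a class. Let $w(\theta)$ be the total weight of these pairs. The \emph{rank} $r(\theta)$ is $N$ minus the number of classes. For $\lambda > 0$ let
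\[ F_{w,\lambda}(\theta) = w(\theta) - \lambda\, r(\theta). \]
On the lattice of equivalence relations, $w(\theta)$ is supermodular and $r(\theta)$ is submodular. Therefore
\begin{equation}\label{E:super}
F_{w,\lambda}(\theta \vee \eta) + F_{w,\lambda}(\theta \wedge \eta) \ge F_{w,\lambda}(\theta) + F_{w,\lambda}(\eta).
\end{equation}
So the join of two maximizers of $F_{w,\lambda}$ is a maximizer. Let $\theta_\lambda(w)$ be the coarsest maximizer. These relations form the \emph{principal partition} of $w$. The following properties are standard~\cite{Fuj09}, and we include their short proofs.

\begin{lemma}\label{L:basic}
Let $v$ and $w$ be weightings.
\begin{enumerate}
\item[(a)] If $v \le w$, then $\theta_\lambda(v) \subseteq \theta_\lambda(w)$.
\item[(b)] For $t > 0$ we have $\theta_\lambda(tw) = \theta_{\lambda/t}(w)$. The relation $\theta_\lambda(w)$ can only get finer as $\lambda$ grows.
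\item[(c)] $\int_0^\infty r(\theta_\lambda(w))\, d\lambda = |w|$.
\item[(d)] Assume that no pair of positive weight has exactly one state in $X \subseteq Q$. Then $\theta_\lambda(w)$ is the union of the corresponding relations for the restrictions of $w$ to $X$ and to $Q - X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\theta = \theta_\lambda(v)$ and $\eta = \theta_\lambda(w)$. By $v \le w$ and (\ref{E:super}),
\[ F_{w,\lambda}(\theta\vee\eta) - F_{w,\lambda}(\eta) \ge F_{v,\lambda}(\theta\vee\eta) - F_{v,\lambda}(\eta) \ge F_{v,\lambda}(\theta) - F_{v,\lambda}(\theta\wedge\eta) \ge 0. \]
So $\theta \vee \eta$ maximizes $F_{w,\lambda}$, and thus it equals $\eta$.

(b) The first claim holds because $F_{tw,\lambda} = tF_{w,\lambda/t}$. The second follows from it and (a).

(c) The function $g(\lambda) = \max_\theta F_{w,\lambda}(\theta)$ is the maximum of finitely many linear functions. It tends to $|w|$ as $\lambda \to 0$, and it is $0$ for $\lambda > |w|$. Apart from finitely many points, its derivative is $-r(\theta_\lambda(w))$.

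(d) If a class meets both $X$ and $Q-X$, then splitting it accordingly keeps the weight and lowers the rank. So no maximizer has such a class. On the remaining relations, $F_{w,\lambda}$ is the sum of two independent terms.
\end{proof}

The \emph{level} of a pair is $\ell_w(s) = \sup\{\lambda > 0 \mid s \in \theta_\lambda(w)\}$, or $0$ if there is no such $\lambda$. By (b), $s \in \theta_\lambda(w)$ when $\lambda < \ell_w(s)$, and $s \notin \theta_\lambda(w)$ when $\lambda > \ell_w(s)$.

\begin{lemma}\label{L:top}
If $|w| > 0$, then some pair $s$ has $w(s) > 0$ and $\ell_w(s) \ge |w|/N$.
\end{lemma}
\begin{proof}
Let $\lambda = |w|/N$. The relation with a single class has the value $|w| - \lambda(N-1) > 0$. So $\theta_\lambda(w)$ has a positive value, and it contains a pair of positive weight.
\end{proof}

The next lemma says that levels can be lowered only by a large change of weights, and that drops through disjoint ranges of levels must be paid for separately. Its first step is the idea of Crandall and Tartar that a monotone map which preserves integrals is a contraction~\cite{CrT80}.

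\begin{lemma}\label{L:drop}
Let $w$ and $w'$ be weightings, and let $s_1, \ldots, s_j$ be pairs. Assume that $\ell_{w'}(s_i) \le \beta_i < \alpha_i \le \ell_w(s_i)$ for each $i$, and that the open intervals $(\beta_i, \alpha_i)$ are disjoint. Then
\[ \sum_i \bigl(\sqrt{\alpha_i} - \sqrt{\beta_i}\,\bigr)^2 \ \le\ \sum_s \bigl(\sqrt{w(s)} - \sqrt{w'(s)}\,\bigr)_+^2 . \]
\end{lemma}
\begin{proof}
Let $t \ge 1$ and $v = \min(w, tw')$. By Lemma~\ref{L:basic}(a) and (b), $\theta_\lambda(v)$ is contained in both $\theta_\lambda(w)$ and $\theta_{\lambda/t}(w')$. If $t\beta_i < \lambda < \alpha_i$, then $s_i$ is in $\theta_\lambda(w)$ but not in $\theta_{\lambda/t}(w')$. For such $\lambda$, the difference $r(\theta_\lambda(w)) - r(\theta_\lambda(v))$ is therefore at least $1$. For all other $\lambda$ it is at least $0$. The intervals $(t\beta_i, \alpha_i)$ are disjoint, so Lemma~\ref{L:basic}(c) gives
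\[ \sum_i (\alpha_i - t\beta_i)_+ \ \le\ |w| - |v| \ =\ \sum_s \bigl(w(s) - tw'(s)\bigr)_+ . \]
The claim follows by integrating over $t$, because for all $\alpha, \beta \ge 0$,
\[ \int_1^\infty \frac{(\alpha - t\beta)_+}{2t^{3/2}}\, dt = \bigl(\sqrt\alpha - \sqrt\beta\,\bigr)_+^2 . \qedhere \]
\end{proof}

Now let $Q$ be the set of states of a reversible automaton. A letter $a$ \emph{keeps} a pair $s$ if it is defined at both states of $s$. Then $sa$ is again a pair. It \emph{breaks} $s$ if it is defined at exactly one of them. For a weighting $f$, let
\[ f_a(s) = \begin{cases} f(sa) & \text{if $a$ keeps $s$,}\\ 0 & \text{if $a$ breaks $s$,}\\ f(s) & \text{otherwise,}\end{cases}
\qquad \En(f) = \sum_a \frac{1}{c(a)} \sum_s \bigl(f(s) - f_a(s)\bigr)_+^2 , \]
and let $\|f\|^2 = \sum_s f(s)^2$. The point of the following inequality is that its constant contains the number of states in place of the number of pairs.

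\begin{theorem}\label{T:poincare}
Assume that $0 < \dist(s) \le L$ whenever $f(s) > 0$. Then $\|f\|^2 \le N L\, \En(f)$.
\end{theorem}
\begin{proof}
We may assume that $f \ne 0$. Let $w = f^2$, so that $w_a = f_a^2$.

We first compare levels under $w_a$ and $w$. Let $X$ be the domain of $a$. The weighting $w_a$ vanishes on the pairs that have exactly one state in $X$, so Lemma~\ref{L:basic}(d) applies. If $a$ breaks $s$, it gives $\ell_{w_a}(s) = 0$. If $a$ keeps $s$, then $\ell_{w_a}(s)$ is the level of $s$ in the restriction of $w_a$ to $X$. The bijection $a$ carries this restriction to the restriction of $w$ to $Xa$. Extend the latter by zeros to all pairs. By (d) this does not change the level of $sa$, and the result is at most $w$. So (a) gives $\ell_{w_a}(s) \le \ell_w(sa)$. Finally, $w$ vanishes on pairs with different outputs, so by (d) they have level $0$ under $w$.

Lemma~\ref{L:top} provides a pair $s_0$ with $f(s_0) > 0$ and $\ell_w(s_0) \ge \|f\|^2/N$. Let $a_1 \cdots a_m$ be a cheapest word that separates it. We have $m \ge 1$. For $i < m$, let $s_i = s_0 a_1 \cdots a_i$ and $\ell_i = \ell_w(s_i)$, and let $\ell_m = 0$. The last letter either breaks $s_{m-1}$ or leads it to a pair with different outputs. So the previous paragraph shows that
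\[ \ell_{w_{a_i}}(s_{i-1}) \le \ell_i \quad \text{for } 1 \le i \le m. \]

Let $b_i = \min(\ell_0, \ldots, \ell_i)$ and $\Delta_i = \sqrt{b_{i-1}} - \sqrt{b_i}$. If $\Delta_i > 0$, then $b_i = \ell_i$, and thus
\[ \ell_{w_{a_i}}(s_{i-1}) \le b_i < b_{i-1} \le \ell_w(s_{i-1}). \]
The intervals $(b_i, b_{i-1})$ are disjoint. For each letter $a$, Lemma~\ref{L:drop} with $w' = w_a$ yields
\[ \sum_{i:\, a_i = a} \Delta_i^2 \le \sum_s \bigl(f(s) - f_a(s)\bigr)_+^2 . \]
The $\Delta_i$ sum to $\sqrt{\ell_0}$. By the Cauchy--Schwarz inequality,
\[ \frac{\|f\|^2}{N} \le \ell_0 \le \Bigl(\sum_i c(a_i)\Bigr) \Bigl(\sum_i \frac{\Delta_i^2}{c(a_i)}\Bigr) \le L\, \En(f). \qedhere \]
\end{proof}

\section{Random-walk Stage}\label{S:walk}

In this section we bound the time that line~6 needs to refute a wrong hypothesis, and derive the complexity of the algorithm.

We begin with the usual passage from a Poincar\'e inequality to the decay of a Markov chain. Let $S$ be a set of pairs of an $N$-state reversible automaton such that $0 < \dist(s) \le L$ for each $s \in S$. Consider a Markov chain on $S$ that may also \emph{stop}. Let $P$ be its transition matrix on $S$, and let $s'$ be the random successor of $s$. For a weighting $f$ that vanishes outside $S$, let
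\[ \Di(f) = \sum_{s \in S} \Ex\bigl[(f(s) - f(s'))^2\bigr], \]
where $f(s') = 0$ if the chain stops.

\begin{lemma}\label{L:decay}
Assume that $P(s,s) \ge \frac12$ for each $s$, that each column of $P$ sums to at most $1$, and that $\En(f) \le \kappa\, \Di(f)$ for each such $f$. Then, from any pair, the chain survives $t$ steps with probability at most $\sqrt{|S|}\; e^{-t/(4\kappa N L)}$.
\end{lemma}
\begin{proof}
Let $s''$ be an independent copy of $s'$. The variance of $f(s')$ is $\frac12 \Ex[(f(s') - f(s''))^2]$. Counting only the outcomes in which exactly one of $s'$ and $s''$ equals $s$, we see that it is at least $\frac12 \Ex[(f(s) - f(s'))^2]$. The variance also equals $\Ex[f(s')^2] - (Pf)(s)^2$. The column sums give $\sum_s \Ex[f(s')^2] \le \|f\|^2$. So by Theorem~\ref{T:poincare},
\[ \|Pf\|^2 \le \|f\|^2 - \tfrac12 \Di(f) \le \Bigl(1 - \frac{1}{2\kappa NL}\Bigr) \|f\|^2 . \]
The probability in question is an entry of $P^t 1_S$, and it is at most $\|P^t 1_S\|$.
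\end{proof}

Next we bound $L$ for networks. Counting splits in the manner of Moore~\cite{Moo56} would give $O(dn)$. We do better by continuing with the smaller half of each split class, as Hopcroft's algorithm does~\cite{Hop71}. The lemma is a weighted version, for two networks, of the bound of Hendrickx~\cite{Hen14}. Let $\Lambda = \lceil \lg (2d) \rceil$.

\begin{lemma}\label{L:depth}
Let $x$ and $y$ be inequivalent states of networks $G$ and $H$, respectively. Then $\dist(x,y) \le 12 n \Lambda$.
\end{lemma}
\begin{proof}
For $t \ge 0$, let two states be related by $\equiv_t$ if no word of cost at most $t$ separates them. This is an equivalence relation on at most $2n$ states. Call a class \emph{mixed} if it contains states of both networks. We need two observations.

First, if $\dist(x,y) > t$, then some mixed class of $\equiv_t$ is split in $\equiv_{t+2d}$. To see this, follow a cheapest separating word from $x$ and $y$. At each pair on the way, $\dist$ equals the cost of the rest of the word. Letters cost at most $2d$. So at the last pair where this cost exceeds $t$, it is at most $t+2d$.

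Second, if $\equiv_t$ has a class $K$, then each mixed class $M$ of $\equiv_{t+6n}$ has at most $|K|$ states. Indeed, take $z \in K$. Some state of $M$ is in the same network as $z$, and by (N3) a word of cost at most $6n$ leads from it to $z$. This word is defined on all of $M$ and maps $M$ into $K$. It does so injectively.

Assume now that $\dist(x,y) > 12n\Lambda$. Let $t_i = 2d \lceil n/d \rceil + 8ni$. Then $t_\Lambda \le 4n + 8n\Lambda < \dist(x,y)$. By the first observation, $\equiv_{t_0}$ has more than $n/d$ classes, so one of them has fewer than $2d$ states. Let $i < \Lambda$, and let $\equiv_{t_i}$ have a class of size $k$. Some mixed class of $\equiv_{t_i + 6n}$ is split in $\equiv_{t_{i+1}}$. It has at most $k$ states, so its smallest part has at most $k/2$. By induction, $\equiv_{t_\Lambda}$ has a class with fewer than $2d/2^\Lambda \le 1$ states. This is impossible.
\end{proof}

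Let $\tau = 384\, n^2 \Lambda$.

\begin{theorem}\label{T:walk}
Let $x$ and $y$ be inequivalent states of the same degree in networks $G$ and $H$. The probability that $t$ independent random commands cause no disagreement is at most $n\, e^{-t/\tau}$.
\end{theorem}
\begin{proof}
Let $S$ consist of the inequivalent pairs that have one state in each network and equal degrees. Then $|S| \le n^2$. The two walks form a Markov chain that stops at the first disagreement. If $a$ keeps $s \in S$, then $sa \in S$, because its states have the same degree and $\bar a$ leads them back to $s$. Half of the commands do nothing, so $P(s,s) \ge \frac12$. The letters $a$ and $\bar a$ are followed with the same probability. So $P$ is symmetric, and its columns sum to at most $1$.

We compare $\En(f)$ and $\Di(f)$ term by term. Only pairs in $S$ contribute to $\En(f)$. Take $s \in S$ of degree $p$, and a port $i$.

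If both states have the same letter $a$ at port $i$, then it is followed with probability $1/(2c(a))$. It contributes $(f(s) - f(sa))^2/(2c(a))$ to $\Di(f)$, and at most twice as much to $\En(f)$.

If the letters differ, then both break $s$, and both cost at least $p$. Together they contribute at most $2f(s)^2/p$ to $\En(f)$. Probing the port stops the chain, which contributes $f(s)^2/(2p)$ to $\Di(f)$.

Hence Lemma~\ref{L:decay} applies with $\kappa = 4$, $N \le 2n$ and $L = 12n\Lambda$.
\end{proof}

We can now prove that the algorithm is correct, and count its moves.

\begin{theorem}\label{T:correct}
With $T$ independent random commands, the algorithm in Figure~\ref{F:algo} fails to return the map with probability at most $n^{O(n)} e^{-T/(2\tau)}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:refine}, the algorithm terminates after $j \le n$ executions of line~6. Assume that it fails. By Lemma~\ref{L:hyp} the last hypothesis is wrong, and the earlier ones on line~6 are wrong because they caused disagreements. The $j$ walks use $t_1, \ldots, t_j$ commands, where $t_1 + \cdots + t_j = T$.

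Fix these numbers. The hypothesis of the $i$th walk is determined by the commands that precede the walk. Given those, Theorem~\ref{T:walk} shows that a wrong hypothesis lasts for $t_i$ commands with probability at most $n\, e^{-(t_i - 1)/\tau}$. There are at most $n(T+1)^n$ choices of the numbers. So the probability of failure is at most
\[ n\,(T+1)^n\, n^n\, e^{(n-T)/\tau} . \]
From $y \le e^y$ we get $(T+1)^n \le (2n\tau)^n e^{(T+1)/(2\tau)}$. The claim follows, because $\tau$ is polynomial in $n$.
\end{proof}

\begin{theorem}\label{T:main}
The map can be constructed deterministically in $O(d n^3 \lg n \lg d)$ moves. With random commands and failure probability $\delta$, it can be constructed in $O(dn^3 + n^2 \lg d\,(n \lg n + \lg(1/\delta)))$ moves.
\end{theorem}
\begin{proof}
Over the whole run, $\Close$ evaluates each test once at each representative and each of its neighbours. These $O(dn^2)$ evaluations take $O(dn^3)$ moves. To get to the nodes in question, one tour of the tree and its neighbours suffices whenever a test or a representative has been added. The tours take $O(dn^2)$ moves in total.

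Line~6 takes at most $2T$ moves in total. Walking along the path $x_0, \ldots, x_t$ during the binary search, and back on line~12, takes $O(t)$ moves. This sums to $O(T)$. Lines~10 and~11 compute $O(\lg T)$ signatures per walk, each in $O(n^2)$ moves. $\Refine$ only uses information that is already known. So the algorithm makes $O(T + dn^3 + n^3 \lg T)$ moves. When $T \ge n^3 \lg n$, this is $O(T + dn^3)$.

By Theorem~\ref{T:correct}, some $T = \Theta(\tau\,(n \lg n + \lg(1/\delta)))$ gives failure probability at most $\delta$. This proves the second claim.

An instance $(G,x_0)$ is described by numbering the nodes from $x_0$ on and listing the neighbour behind each port. So there are at most $(n+1)^{dn}$ instances. Let $\delta = \frac12 (n+1)^{-dn}$. Then $T = O(dn^3 \lg n \lg d)$, and with probability at least $\frac12$ the commands work for all instances at once. The agent can find such a sequence before it moves, by trying the finitely many sequences on the finitely many instances.
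\end{proof}

\section{Lower Bound}\label{S:lower}

The following argument adapts the two-copy construction that Borodin, Ruzzo and Tompa used for universal traversal sequences~\cite{BRT92}. We include it to show that it applies to an adaptive agent that constructs a map.

\begin{theorem}\label{T:lower}
Let $n \ge 11$ and $4 \le d < n$. Every deterministic mapping algorithm makes $\Omega(d^2n^2)$ moves in the worst case.
\end{theorem}
\begin{proof}
Let $q = \lfloor (n-1)/2 \rfloor$ and $b = \lfloor \min(d, q-1)/2 \rfloor \ge 2$. Put $q$ nodes on a circle, join each to the $b$ nearest nodes on either side, and number the ports arbitrarily. Call this graph $K$. It has $\mu = bq - q + 1 = \Omega(dn)$ edges outside a fixed spanning tree. Assume that the algorithm, started at $x_0$, makes fewer than $\mu(\mu-1)$ moves in $K$. Then it traverses some non-tree edge $g$ at most $\mu - 2$ times.

Give each non-tree edge $e$ an unknown $z_e$ in the two-element field, and let $z_e = 0$ on the tree. Require that $z_g = 0$. For each traversal of $g$, require that the $z_e$ sum to $0$ along the walk that precedes it. These are at most $\mu-1$ homogeneous linear equations, so they have a nonzero solution.

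Construct a graph on the nodes $(x,i)$, where $x$ is a node of $K$ and $i \in \{0,1\}$. For each edge $e = \{x,y\}$ and each $i$, join $(x,i)$ to $(y,i+z_e)$ with the ports of $e$. This graph is simple, and it is connected because $z \ne 0$. Started at $(x_0,0)$, the agent sees the same as in $K$, and never traverses the copy of $g$ with $i = 1$. Subdivide that copy by a new node, keeping the old ports. The result has at most $n$ nodes, and the agent still gives the same answer as in $K$. But its map has a state of degree~2, and the map of $K$ has none.
\end{proof}

With $d = n-1$, Theorems~\ref{T:main} and~\ref{T:lower} place the complexity of deterministic map construction between $\Omega(n^4)$ and $O(n^4 \lg^2 n)$.

\section{Permutation Automata and Conclusions}\label{S:perm}

Theorem~\ref{T:poincare} does not need reverse letters, so it also applies where the agent cannot walk back. In a \emph{permutation automaton}, each of $k$ letters permutes the states. A word is \emph{distinguishing} if it produces different sequences of outputs from any two inequivalent states. Rivest and Schapire used random words to infer permutation automata without a teacher or a reset~\cite{RiS93}. The generic eigenvalue bound for a graph of $n^2$ pairs calls for words of length at least of the order $kn^4$. The right order is $kn^2$, up to a logarithm.

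\begin{theorem}\label{T:perm}
Consider a permutation automaton with at most $n$ states and $k$ letters. Build a word in $\lceil 8kn^2 \ln(n^3/\delta) \rceil$ steps, each of which appends a uniformly random letter with probability $\frac12$. The word is distinguishing with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
Let each letter cost $1$. Inequivalent states are separated by a word shorter than $n$~\cite{Moo56}, so we may take $L = n$. Let $S$ consist of the inequivalent pairs with equal outputs, and stop when the outputs differ. Letters preserve inequivalence, because the inverse of a permutation is one of its powers. Each letter permutes the pairs, so the columns of $P$ sum to at most $1$. Each letter is taken with probability $1/(2k)$, so $\En(f) \le 2k\,\Di(f)$. By Lemma~\ref{L:decay}, a given pair survives $t$ steps with probability at most $n\,e^{-t/(8kn^2)}$. There are fewer than $n^2$ pairs.
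\end{proof}

For $k \ge 2$, the factor $kn^2$ cannot be improved. Take a cycle of $n$ states, one of which has a special output. Let two letters rotate it by one step in opposite directions, and let the other letters do nothing. Two states on the far side of the cycle give the same outputs until the walk has drifted by $\Omega(n)$. The variance of a step is $1/k$, so this takes $\Omega(kn^2)$ steps.

Theorem~\ref{T:perm} implies that a minimal, strongly connected permutation automaton can be inferred with $O(k^2n^3 \lg(n/\delta))$ letters, without a teacher or a reset. Let $h$ be a distinguishing word. The outputs seen during $h$ identify the state before $h$, so they also serve as a unique name for the state after it. The words $h$ and $ah$, for the letters $a$, generate the same group as the letters. They thus define a strongly connected Eulerian digraph with at most $(k+1)n$ edges and recognizable nodes. Such a digraph can be explored with $O(1)$ traversals per edge~\cite{DeP99}. Afterwards, $xa$ is the unique state $y$ with $yh = xah$, and the output of a state is the last symbol of its name.

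We conclude that mapping an anonymous graph costs at most a factor $O(\lg d)$ more than the $O(dn^3 \lg n)$ bound for exploring it, and that on general graphs this is optimal up to a factor $O(\lg^2 n)$. For small $d$, our upper and lower bounds differ by a further factor $n/d$. Lowering the upper bound there would require faster exploration. Indeed, the subdivision used in Section~\ref{S:lower} shows that a mapping algorithm must traverse every edge of every $d$-regular graph with fewer than $n$ nodes, when $d \ge 3$. We leave open the remaining logarithmic factors, and the construction of the command sequence in polynomial time.

\begin{thebibliography}{99}

\bibitem{AKLLR79} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz and C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. \emph{FOCS} 1979.

\bibitem{Ang80} D. Angluin. Local and global properties in networks of processors. \emph{STOC} 1980.

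\bibitem{Ang87} D. Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation} 75, 1987.

\bibitem{BRT92} A. Borodin, W. L. Ruzzo and M. Tompa. Lower bounds on the length of universal traversal sequences. \emph{Journal of Computer and System Sciences} 45, 1992.

\bibitem{CDK10} J. Chalopin, S. Das and A. Kosowski. Constructing a map of an anonymous graph: applications of universal sequences. \emph{OPODIS} 2010.

\bibitem{CrT80} M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proceedings of the AMS} 78, 1980.

\bibitem{DeP99} X. Deng and C. H. Papadimitriou. Exploring an unknown graph. \emph{Journal of Graph Theory} 32, 1999.

\bibitem{DKP15} D. Dereniowski, A. Kosowski and D. Pajak. Distinguishing views in symmetric networks: a tight lower bound. arXiv:1407.2511, 2014.

\bibitem{Fuj09} S. Fujishige. Theory of principal partitions revisited. In \emph{Research Trends in Combinatorial Optimization}, Springer, 2009.

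\bibitem{Hen14} J. M. Hendrickx. Views in a graph: to which depth must equality be checked? \emph{IEEE Transactions on Parallel and Distributed Systems} 25, 2014.

\bibitem{Hop71} J. Hopcroft. An $n \log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}, Academic Press, 1971.

\bibitem{KeV94} M. J. Kearns and U. V. Vazirani. \emph{An Introduction to Computational Learning Theory}. MIT Press, 1994.

\bibitem{Kos13} A. Kosowski. Faster walks in graphs: a $\tilde O(n^2)$ time-space trade-off for undirected $s$-$t$ connectivity. \emph{SODA} 2013. arXiv:1204.1136.

\bibitem{Moo56} E. F. Moore. Gedanken-experiments on sequential machines. In \emph{Automata Studies}, Princeton University Press, 1956.

\bibitem{NOSY10} Y. Nonaka, H. Ono, K. Sadakane and M. Yamashita. The hitting and cover times of Metropolis walks. \emph{Theoretical Computer Science} 411, 2010.

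\bibitem{Nor95} N. Norris. Universal covers of graphs: isomorphism to depth $n-1$ implies isomorphism to all depths. \emph{Discrete Applied Mathematics} 56, 1995.

\bibitem{Pat26} D. Pattanayak. Almost optimal deterministic rendezvous in anonymous graphs. arXiv:2611.37095, 2026.

\bibitem{RiS93} R. L. Rivest and R. E. Schapire. Inference of finite automata using homing sequences. \emph{Information and Computation} 103, 1993.

\bibitem{YaK96} M. Yamashita and T. Kameda. Computing on anonymous networks, part I: characterizing the solvable cases. \emph{IEEE Transactions on Parallel and Distributed Systems} 7, 1996.

\end{thebibliography}

\end{document}
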